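# Finite energy solutions of the Kapustin-Witten equations on ALE spaces and on Taub-NUT

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Nagy and Oliveira conjectured that a finite energy SU(2) solution of the Kapustin-Witten equations on an ALE or ALF gravitational instanton has a Higgs field with commuting components. The ALE case is proved here for every compact structure group, and with finite energy weakened to a sharp growth condition. The ALF case is disproved: for every non-degenerate value of the parameter in the equations, Taub-NUT space carries a continuum of smooth, finite energy solutions whose Higgs field components do not commute.

## 1. Introduction

Let $X$ be a complete, connected, oriented, Ricci-flat 4-manifold. Let $G$ be a compact Lie group, and fix an invariant inner product on its Lie algebra $\mathfrak g$. This paper concerns pairs $(A,a)$, where $A$ is a smooth connection on a principal $G$ bundle over $X$ and $a$ is a smooth 1-form with values in the adjoint bundle. Given $\theta$ with $\sin 2\theta\neq0$, the Kapustin-Witten equations [KW] are

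$$\begin{aligned}
&\cos\theta\,(F_A-a\wedge a)^- -\sin\theta\,(d_Aa)^-=0,\\
&\sin\theta\,(F_A-a\wedge a)^+ +\cos\theta\,(d_Aa)^+=0,\\
&d_A{*a}=0.
\end{aligned}\tag{1.1}$$

Write $a_1,\dots,a_4$ for the components of $a$ in an orthonormal frame, and set

$$h=|\nabla_Aa|^2+\sum_{j,k}|[a_j,a_k]|^2 .\tag{1.2}$$

A solution has *finite energy* when $|F_A|^2+h$ is integrable. Since $X$ is Ricci-flat, solutions of (1.1) obey

$$\nabla_A^\dagger\nabla_Aa+\sum_k[a_k,[a,a_k]]=0\quad\text{and}\quad d_A{*a}=0\tag{1.3}$$

(see Lemma 2.1 of [NO]).

Taubes [T] proved that an SU(2) solution of (1.3) on $\mathbb R^4$ has $a\wedge a=0$ unless $a$ grows like a power of the radius. Nagy and Oliveira [NO] used this to show that finite energy SU(2) solutions of (1.1) on $\mathbb R^4$ and on $\mathbb R^3\times S^1$ have $a\wedge a=0$. They conjectured that the same holds on every Ricci-flat ALE or ALF 4-manifold. (This is the conjecture as stated in the revised version of [NO]. The earlier form also asked that $A$ be flat and $a$ be parallel.)

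In this paper, $X$ is called *ALE* when the complement of a compact set is identified with $\{x\in\mathbb R^4:|x|>R_0\}/\Gamma$, where $\Gamma\subset SO(4)$ is a finite group acting freely on the sphere, in such a way that the metric obeys

$$\partial^m(g_{jk}-\delta_{jk})=O(|x|^{-3-m})\quad\text{for } m=0,1,2.\tag{1.4}$$

By theorems of Cheeger-Naber [CN] and Bando-Kasue-Nakajima [BKN], every complete Ricci-flat 4-manifold with Euclidean volume growth is ALE in this sense. This covers all of the ALE spaces in [NO]. No hyperkähler assumption is made. Let $E(R)$ denote the integral of $h$ over the compact part of $X$ that is bounded by $\{|x|=R\}$.

**Theorem 1.1**: *Let $X$ be ALE and let $G$ be any compact Lie group.*

- *If $(A,a)$ obeys (1.3) and $\lim_{R\to\infty}E(R)/R=0$, then $\nabla_Aa=0$ and $a\wedge a=0$.*
- *If $(A,a)$ also obeys (1.1), then $A$ is flat, and $a=0$ unless $X$ is flat.*

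*In particular, these conclusions hold for all finite energy solutions of (1.1).*

Nothing is assumed here about the curvature of $A$. The growth condition is sharp: the solutions on $\mathbb R^4$ that are built from monopoles in Theorem 1.3 of [T] have $E(R)$ comparable to $R$.

The proof also deals with $\mathbb R^3\times S^1$ for all groups. The SU(2) case of the next theorem is in [NO].

**Theorem 1.2**: *Let $G$ be any compact Lie group, and let $(A,a)$ obey (1.3) on the flat product $\mathbb R^3\times S^1$ with $h$ integrable. Then the three components of $a$ along $\mathbb R^3$ are covariantly constant, and $a\wedge a=0$.*

The conjecture fails for curved ALF spaces.

**Theorem 1.3**: *Let $X$ be Taub-NUT space with either orientation. Fix $\theta$ with $\sin2\theta\ne0$, and fix $m>0$. There is a smooth $SU(2)$ solution of (1.1) on $X$ such that*

- *the energy is finite;*
- *$|a|$ has limit $m$ at infinity;*
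- *$a\wedge a$ is not identically zero.*

Extending the structure group gives such solutions for every compact $G$ with non-abelian Lie algebra. This paper does not determine which other curved ALF spaces carry them.

Bleher's preprint [B] asserts an extension of Taubes's dichotomy to ALE and ALF spaces, and deduces the SU(2) conjecture from it. Theorem 1.3 shows that Theorems A and B of [B] do not hold for ALF spaces. Note in this connection that the argument in [T] uses the components of $a$ along parallel vector fields, and neither Taub-NUT nor a non-flat ALE space has any. No result from [B] is used below.

Sections 2-4 prove Theorems 1.1 and 1.2. Section 5, which can be read independently, proves Theorem 1.3.

The following conventions are in force. Repeated indices are summed. The Laplacian $\Delta$ is the trace of the second covariant derivative. The symbol $c_0$ denotes a constant greater than 1 that can change from line to line. It can depend on $X$, on $G$ and on the solution under discussion, but not on the parameters $R$ and $\varepsilon$.

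## 2. The limit of the Higgs field

Sections 2-4 assume that $(A,a)$ obeys (1.3) and that one of the following holds:

- $X$ is ALE and $E(R)=o(R)$.
- $X=\mathbb R^3\times S^1$ and $h$ is integrable.

In the first case, increase $R_0$ and let $\Omega=\{x\in\mathbb R^4:|x|\ge R_0\}$, with all fields pulled back to this cover of the end. Give $\Omega$ the orthonormal frame $e_j=(g^{-1/2})_{jk}\partial_k$. By (1.4), $e_j-\partial_j=O(|x|^{-3})$, the connection coefficients are $O(|x|^{-4})$, and their derivatives are $O(|x|^{-5})$.

In the second case, let $x$ be the $\mathbb R^3$ coordinate, let $\Omega=\{|x|\ge1\}\times S^1$, and use the coordinate frame with $e_4$ along the circle. In both cases, $\Omega_R$ denotes the part of $\Omega$ where $R\le|x|\le2R$.

### a) The tensors $S$ and $T$

The inner products of the components of $a$, whose spherical averages are used in [T], define a symmetric tensor $S_{jk}=\langle a_j,a_k\rangle$ on $X$. The first equation in (1.3) gives

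$$\Delta S=2T,\qquad T_{jk}=\langle(\nabla_la)_j,(\nabla_la)_k\rangle+\langle[a_j,a_l],[a_k,a_l]\rangle .\tag{2.1}$$

The tensor $T$ is non-negative definite and has trace $h$. The second equation in (1.3) gives

$$\nabla_kS_{jk}=Y_j,\qquad Y_j=\langle a_k,(\nabla_ka)_j\rangle.\tag{2.2}$$

**Lemma 2.1**: *The function $|a|$ is bounded.*

***Proof of Lemma 2.1***: This is a variant of an argument in [JT] and [NO]. The manifold $X$ has a positive Green's function. At large distance it is $O(\mathrm{dist}^{-2})$ in the ALE case and $O(\mathrm{dist}^{-1})$ on $\mathbb R^3\times S^1$ (see [LY]). Summing over dyadic annuli shows that the Green's potential $\varphi$ of $h$ is finite. By the trace of (2.1), $|a|^2+2\varphi$ is a non-negative harmonic function. Such a function on a complete Ricci-flat manifold is constant [Y]. □

On $\Omega$, view $\mathbf a=(a(e_1),\dots,a(e_4))$ as a section of the associated bundle with fiber $\mathfrak g^4$. Let $D$ be the covariant derivative on this bundle that is defined by $A$ alone. Define $U:\mathfrak g^4\to\mathbb R$ by $U(\mathbf a)=\frac14\sum_{j,k}|[a_j,a_k]|^2$. Lemma 2.1 and (1.3) give

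$$\begin{aligned}
D\mathbf a&=\nabla_Aa+O(|x|^{-4}),\\
-D^\dagger D\mathbf a&=(\operatorname{grad}U)(\mathbf a)+O(|x|^{-4}|\nabla_Aa|+|x|^{-5}).
\end{aligned}\tag{2.3}$$

Any smooth $G$-invariant function $f$ on $\mathfrak g^4$ defines a function $f(\mathbf a)$ on $\Omega$, whose derivatives are computed by the chain rule using $D$.

### b) The limiting orbit

**Lemma 2.2**: *There is a $G$-orbit $\mathcal O\subset U^{-1}(0)$ such that, with $\delta=\operatorname{dist}(\mathbf a,\mathcal O)$, the average of $\delta^2$ over $\Omega_R$ is at most $c_0/R$.*

***Proof of Lemma 2.2***: Let $d$ be the quotient distance on the complete metric space $\mathfrak g^4/G$. Parallel transport shows that $d(\mathbf a(x),\mathbf a(x'))$ is at most the integral of $|D\mathbf a|$ along any path from $x$ to $x'$. The usual proof of the Poincaré inequality, by averaging over paths, therefore applies. It bounds the average of $d(\mathbf a(x),\mathbf a(x'))^2$ over pairs of points in $\Omega_R\cup\Omega_{2R}$ by $c_0R^2$ times the average of $|D\mathbf a|^2$. In both cases this is at most $c_0/R$.

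It follows that for each large integer $i$ there is an orbit $y_i$ such that $d(\mathbf a,y_i)^2$ has average at most $c_02^{-i}$ on $\Omega_{2^i}\cup\Omega_{2^{i+1}}$. Comparing on the overlaps gives $d(y_i,y_{i+1})\le c_02^{-i/2}$. The limit $\mathcal O$ of the $y_i$ then obeys the asserted bound. Finally, $U$ is Lipschitz on bounded sets and the average of $U(\mathbf a)\le h$ over $\Omega_R$ tends to zero. Thus $U$ vanishes on $\mathcal O$. □

The orbit $\mathcal O$ is a compact submanifold of $\mathfrak g^4$. The nearest point projection $\pi$ to $\mathcal O$ is smooth and equivariant on a tubular neighborhood. In the next lemma, $\mathbf a$ is a point of $\mathfrak g^4$ and $\delta$ is viewed as a function on $\mathfrak g^4$.

**Lemma 2.3**: *There exists $\delta_0>0$ such that $\pi$ is smooth where $\delta<2\delta_0$, and such that the following hold there:*

- $\langle\mathbf a-\pi(\mathbf a),(\operatorname{grad}U)(\mathbf a)\rangle\ge0$.
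- *For each $\varepsilon>0$, the Hessian of $\delta_\varepsilon=(\delta^2+\varepsilon^2)^{1/2}$ is at least $-c_0$.*

***Proof of Lemma 2.3***: Write $b=\pi(\mathbf a)$ and $n=\mathbf a-b$. The components of $b$ commute, and $\sum_j[b_j,n_j]=0$ because $n$ is normal to the orbit. Let $\mathfrak z\subset\mathfrak g$ be the common centralizer of the $b_j$. Write $n=n'+n''$, with components in $\mathfrak z$ and $\mathfrak z^\perp$ respectively. Set

$$\ell_{jk}=[b_j,n_k]-[b_k,n_j]\in\mathfrak z^\perp,\qquad \nu_{jk}=[n'_j,n'_k]\in\mathfrak z .$$

The operators $[b_j,\cdot\,]$ are skew-adjoint and commute, so

$$|\ell|^2=2\sum_{j,k}|[b_j,n_k]|^2-2\Big|\sum_j[b_j,n_j]\Big|^2\ge c_0^{-1}|n''|^2 .$$

Hence $[n_j,n_k]=\nu_{jk}+O(\delta|\ell|)$. Differentiating $U(b+tn)$ at $t=1$ now gives

$$\begin{aligned}
2\langle n,\operatorname{grad}U\rangle&=\big\langle\ell_{jk}+[n_j,n_k],\ \ell_{jk}+2[n_j,n_k]\big\rangle\\
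&\ge|\ell|^2+2|\nu|^2-c_0\delta(|\ell|^2+|\nu|^2).
\end{aligned}$$

This is non-negative when $\delta$ is small, which proves the first bullet.

The gradient of $\frac12\delta^2$ is $n$. Its Hessian on a vector $v$ is therefore $|v^\perp|^2+O(\delta|v|^2)$, where $v^\perp$ is the part of $v$ that is normal to $\mathcal O$ at $b$. Since $|\langle n,v\rangle|\le\delta|v^\perp|$,

$$\operatorname{Hess}\delta_\varepsilon(v,v)=\frac{|v^\perp|^2+O(\delta|v|^2)}{\delta_\varepsilon}-\frac{\langle n,v\rangle^2}{\delta_\varepsilon^3}\ge-c_0|v|^2 .\qquad\square$$

### c) A better bound in the ALE case

Suppose in this subsection that $X$ is ALE and that $h$ is not identically zero. Define

$$\eta(R)=\sup_{\rho\ge R}E(\rho)/\rho .\tag{2.4}$$

This function is non-increasing and tends to zero. It also obeys $\eta(R)\ge c_0^{-1}/R$ for large $R$.

**Lemma 2.4**: *If $R$ is large, then $\int_{\Omega_R}\delta^2\le c_0R^{5/2}\eta(R)^{3/2}$.*

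***Proof of Lemma 2.4***: The idea is to bound $\delta$ by a Green's potential. This takes three steps.

<u>Step 1</u>: Choose a smooth, non-decreasing function $\kappa$ on $[0,\infty)$ with $\kappa(t)\le t$, which equals $t$ for $t\le\frac12\delta_0$ and is constant for $t\ge\delta_0$. Then $f_\varepsilon=\kappa(\delta_\varepsilon)$ is a smooth invariant function on all of $\mathfrak g^4$, with gradient bounded by $c_0$. By Lemma 2.3, its Hessian is at least $-c_0$ and $\langle\operatorname{grad}f_\varepsilon,\operatorname{grad}U\rangle\ge0$. The chain rule and (2.3) give

$$\Delta f_\varepsilon(\mathbf a)\ge-c_0(h+|x|^{-5}).$$

Letting $\varepsilon\to0$ shows that the locally Lipschitz function $f=\kappa(\delta)$ obeys the same inequality weakly on $\Omega$.

<u>Step 2</u>: Extend the metric smoothly from $\Omega$ to $\mathbb R^4$. Extend $h+|x|^{-5}$ to a smooth positive function $\hat h$ on $\mathbb R^4$. The extended metric is uniformly equivalent to the Euclidean one, so its Green's function is at most $c_0|x-y|^{-2}$ (see [LSW]). Thus $\hat h$ has a finite, positive Green's potential $\hat\varphi$.

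If the constant $K$ is large, then $f-K\hat\varphi$ is subharmonic on $\Omega$ and negative on $\partial\Omega$. Its positive part is subharmonic and at most $\delta$. By Lemma 2.2 and the mean value inequality, this positive part tends uniformly to zero at infinity. The maximum principle then gives $f\le K\hat\varphi$. Since $\delta$ is bounded, it follows that $\delta^2\le c_0\hat\varphi^{3/2}$.

<u>Step 3</u>: If $\rho\ge R$, then the integral of $\hat h$ over $\{|y|\le\rho\}$ is at most $c_0\rho\,\eta(R)$. A dyadic sum shows that the region $|y|\ge4R$ contributes at most $c_0\eta(R)/R$ to $\hat\varphi$ at each point of $\Omega_R$. This contribution has $L^{3/2}(\Omega_R)$ norm at most $c_0R^{5/3}\eta(R)$.

The $L^{3/2}$ norm of $|x|^{-2}$ on the ball of radius $6R$ is at most $c_0R^{2/3}$. By Minkowski's inequality, the contribution from $|y|\le4R$ also has norm at most $c_0R^{5/3}\eta(R)$. These bounds and Step 2 prove the lemma. □

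## 3. An integral identity for $T$

A divergence free, non-negative symmetric tensor obeys the monotonicity formula of a stationary 1-dimensional varifold (compare [AS]). This section proves that $T$ satisfies the identity behind that formula up to a controlled error.

Fix a smooth, non-increasing function $\chi$ that is 1 on $(-\infty,1]$ and 0 on $[2,\infty)$. Let $\chi_R=\chi(|x|/R)$, extended by 1 over the compact part of $X$. With $\Delta_0$ denoting the Euclidean Laplacian, define tensors by their components in the frame $\{e_j\}$:

$$\Pi_{jk}=\delta_{jk},\qquad M_{jk}=x_j\partial_k\chi_R,\qquad Z_j=\Delta_0(x_j\chi_R).\tag{3.1}$$

On $\mathbb R^3\times S^1$, use these formulas for $j,k\le3$ and set the other components to zero. In the ALE case the tensors are $\Gamma$-invariant, and $\Pi$ is the metric. In both cases $\Pi$ is parallel on $X$, while $M$ and $Z$ are supported where $R\le|x|\le2R$. Moreover $M$ is symmetric, $|M|\le c_0$ and $|Z|\le c_0/R$.

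**Proposition 3.1**: *If $R$ is large, then*

$$\Big|\int_X\big(\chi_R\langle\Pi,T\rangle+\langle M,T\rangle\big)\Big|\le\frac{c_0}{R}\Big(1+\int_{\Omega_R}\delta\,|\nabla_Aa|\Big).\tag{3.2}$$

***Proof of Proposition 3.1***: Step 1 rewrites the left hand side in terms of $Y$, and Steps 2 and 3 estimate the result.

<u>Step 1</u>: Commuting $\partial_k$ with $\Delta_0$ gives

$$\partial_kZ_j=\Pi_{jk}\Delta_0\chi_R+\Delta_0M_{jk}.\tag{3.3}$$

In particular, $\partial_kZ_j$ is symmetric in $j$ and $k$. By (1.4) and (3.3), the tensor $\Pi\,\Delta\chi_R+\Delta M-\nabla Z$ is $O(R^{-5})$. It is supported in a region of volume at most $c_0R^4$. Pair it with the bounded tensor $S$ and integrate by parts, using (2.1) and (2.2):

$$2\int_X\big(\chi_R\langle\Pi,T\rangle+\langle M,T\rangle\big)=-\int_XZ_jY_j+O(R^{-1}).\tag{3.4}$$

<u>Step 2</u>: Define invariant functions near $\mathcal O$ by

$$\psi_{jk}(\mathbf a)=\langle\pi(\mathbf a)_k,a_j\rangle-\langle\pi(\mathbf a)_j,a_k\rangle .$$

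Multiply by an invariant cut-off function, equal to 1 near $\mathcal O$, to make these smooth on $\mathfrak g^4$. Note that $\psi_{jk}=-\psi_{kj}$.

Let $b\in\mathcal O$ and $v\in\mathfrak g^4$. Then $d\pi|_b(v)=[\xi,b]$ for some $\xi\in\mathfrak g$, and $\langle[\xi,b_k],b_j\rangle=\langle\xi,[b_k,b_j]\rangle=0$. Therefore

$$d\psi_{jk}|_b(v)=\langle b_k,v_j\rangle-\langle b_j,v_k\rangle .$$

At a given point of $\Omega_R$, take $b$ to be a point of $\mathcal O$ nearest to $\mathbf a$. Since $d\psi_{jk}$ is Lipschitz, (2.3) gives

$$e_k\big(\psi_{jk}(\mathbf a)\big)=\langle b_k,(\nabla_ka)_j\rangle-\langle b_j,(\nabla_ka)_k\rangle+O(\delta|\nabla_Aa|+R^{-4}).$$

The second term on the right vanishes because $d_A{*a}=0$. The first is $Y_j+O(\delta|\nabla_Aa|)$. Thus

$$Y_j=e_k\big(\psi_{jk}(\mathbf a)\big)+O(\delta|\nabla_Aa|+R^{-4}).\tag{3.5}$$

<u>Step 3</u>: Integration by parts on $\Omega$ gives

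$$\int_\Omega Z_j\,e_k\big(\psi_{jk}(\mathbf a)\big)=-\int_\Omega\psi_{jk}(\mathbf a)\,\partial_kZ_j+O(R^{-1}).$$

The integral on the right is zero, as it pairs an antisymmetric matrix with a symmetric one. Together with (3.4), (3.5) and the bound $|Z|\le c_0/R$, this proves (3.2). □

## 4. Proofs of Theorems 1.1 and 1.2

***Proof of Theorem 1.1***: Suppose that $h$ is not identically zero. Let $I(R)=\int_X\chi_Rh$, so that $E(R)\le I(R)\le E(2R)$.

The tensor $M$ is the product of the non-positive function $\frac{|x|}R\chi'(\frac{|x|}R)$ and a rank one orthogonal projection. Since $T$ is non-negative with trace $h$,

$$\int_X\langle M,T\rangle\ge\int_X\tfrac{|x|}R\chi'\big(\tfrac{|x|}R\big)h=-R\,I'(R).$$

Proposition 3.1, Lemma 2.4 and the Cauchy-Schwarz inequality now give, for large $R$,

$$I-RI'\le\frac{c_0}R\Big(1+R^{5/4}\eta(R)^{3/4}\big(R\,\eta(R)\big)^{1/2}\Big)\le c_0R^{3/4}\eta(R).$$

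Equivalently,

$$\frac d{dR}\Big(\frac{I(R)}R\Big)\ge-c_0R^{-5/4}\eta(R).\tag{4.1}$$

Integrate (4.1) from $\rho$ to $\infty$. Since $I(R)/R\to0$ and $\eta$ is non-increasing, the result is

$$E(\rho)/\rho\le I(\rho)/\rho\le c_0\rho^{-1/4}\eta(\rho).$$

Taking the supremum over $\rho\ge R$ gives $\eta(R)\le c_0R^{-1/4}\eta(R)$. This is impossible for large $R$ because $\eta(R)>0$. Hence $h=0$, which is the first bullet.

If (1.1) holds too, then $\cos\theta\,F_A^-=0$ and $\sin\theta\,F_A^+=0$, so $A$ is flat. If $a\neq0$, then its components in local parallel trivializations give a non-zero parallel 1-form near each point. So $X$ is locally the product of a line and a Ricci-flat 3-manifold, and it is therefore flat. □

***Proof of Theorem 1.2***: The volume of $\Omega_R$ is at most $c_0R^3$, so Lemma 2.2 gives $\int_{\Omega_R}\delta^2\le c_0R^2$. Meanwhile $\int_{\Omega_R}h\to0$. It follows that both $\int_X\langle M,T\rangle$ and the right hand side of (3.2) tend to zero as $R\to\infty$. Hence $T_{11}+T_{22}+T_{33}$ has integral zero. By (2.1), each of $a_1,a_2,a_3$ is covariantly constant and commutes with all four components of $a$. □

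## 5. Solutions on Taub-NUT: Proof of Theorem 1.3

The solutions are found by reducing (1.1) to two complex ordinary differential equations and then applying a degree argument.

### a) The reduced equations

Write a non-zero point of $\mathbb R^4=\mathbb H$ as $x=2\sqrt r\,u$, with $r>0$ and $u\in SU(2)$. Let $\tau_1,\tau_2,\tau_3$ be a basis of $\mathfrak{su}(2)$ with $[\tau_1,\tau_2]=\tau_3$ and cyclic permutations. Scale the inner product so that this basis is orthonormal. Write $u^{-1}du=\sigma_j\tau_j$, so that $d\sigma_3=-\sigma_1\wedge\sigma_2$ and cyclically. Up to a constant factor, which does not affect (1.1), the Taub-NUT metric on $\mathbb R^4$ is

$$g=V\big(dr^2+r^2(\sigma_1^2+\sigma_2^2)\big)+V^{-1}\sigma_3^2,\qquad V=1+\tfrac1r .\tag{5.1}$$

Given complex valued functions $\alpha$ and $w$ of $r$, define $(A,a)$ on $\mathbb R^4-\{0\}$ by

$$A+ia=w\,(\sigma_1\tau_1+\sigma_2\tau_2)+\alpha\,\sigma_3\tau_3 .\tag{5.2}$$

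Real connections with this symmetry are a classical source of instantons on Taub-NUT (see [PY]). A rotationally invariant reduction of (1.1) on flat $\mathbb R^4$ was studied by He [H].

The third equation in (1.1) holds automatically. Indeed, $f(r)\,{*\sigma_j}$ is closed for any function $f$, the $\sigma_j$ are orthogonal, and the $\sigma_j$ components of $A$ and $a$ are both multiples of $\tau_j$.

The first two equations say that $\mathcal F=e^{-2i\theta}{*\overline{\mathcal F}}$, where $\mathcal F=F_A-a\wedge a+i\,d_Aa$ is the curvature of $A+ia$. In the orthonormal coframe

$$\omega^0=\sqrt V dr,\quad\omega^1=r\sqrt V\sigma_1,\quad\omega^2=r\sqrt V\sigma_2,\quad\omega^3=\sigma_3/\sqrt V,$$

this curvature is

$$\begin{aligned}
\mathcal F={}&\frac{w'}{1+r}(\omega^{01}\tau_1+\omega^{02}\tau_2)-\frac{w(1-\alpha)}r(\omega^{23}\tau_1+\omega^{31}\tau_2)\\
&+\Big(\alpha'\,\omega^{03}-\frac{\alpha-w^2}{r(1+r)}\,\omega^{12}\Big)\tau_3 .
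\end{aligned}$$

Set $\lambda=e^{2i\theta}$ if the orientation is $-\omega^{0123}$, and $\lambda=-e^{2i\theta}$ otherwise. Then (1.1) is equivalent to

$$r\alpha'=\frac1{1+r}\,\overline{\lambda(\alpha-w^2)},\qquad rw'=(1+r)\,\overline{\lambda w(1-\alpha)} .\tag{5.3}$$

The assumption $\sin2\theta\ne0$ says that $\lambda$ is not real.

Introduce the functions

$$\zeta=\lambda(\alpha-1)w^2,\qquad W=\tfrac12\lambda(\alpha^2-1)-\zeta .\tag{5.4}$$

Along a solution of (5.3),

$$W'=\frac{|\alpha-w^2|^2}{r(1+r)}+\frac{2(1+r)}r|w(1-\alpha)|^2=r(1+r)|\alpha'|^2+\frac{2r}{1+r}|w'|^2 .\tag{5.5}$$

Up to constants, $W$ is the complex Chern-Simons functional. The conservation of its imaginary part is an instance of the gradient flow structure described by Witten [W].

Call a solution $q=(\alpha,w)$ of (5.3) *regular* if it tends to $\mathbf 1=(1,1)$ as $r\to0$. The constant $\mathbf 1$ is a solution, and the linearization of (5.3) there is

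$$r\hat\alpha'=\frac1{1+r}\,\overline{\lambda(\hat\alpha-2\hat w)},\qquad r\hat w'=-(1+r)\,\overline{\lambda\hat\alpha}.\tag{5.6}$$

**Lemma 5.1**: *The following hold.*

- *Along a non-constant regular solution, $W$ is real, positive and non-decreasing, and $\zeta$ is nowhere zero.*
- *If $(\hat\alpha,\hat w)$ is a non-zero solution of (5.6) that tends to zero as $r\to0$, then $\hat\alpha$ is nowhere zero.*

***Proof of Lemma 5.1***: The assertions about $W$ follow from (5.5), from $W(\mathbf 1)=0$, and from uniqueness for (5.3). Since $W=0$ whenever $\alpha=1$, the function $\alpha-1$ has no zeros. The function $w$ is a non-trivial solution of a real linear equation, so it has no zeros either. Thus $\zeta\ne0$.

For the second bullet, let $Q=\lambda\hat\alpha(\frac12\hat\alpha-2\hat w)$. By (5.6),

$$rQ'=(1+r)^{-1}|\hat\alpha-2\hat w|^2+2(1+r)|\hat\alpha|^2>0.$$

Since $Q\to0$ as $r\to0$, it is positive. So $\hat\alpha\neq0$. □

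### b) A disk of regular solutions

**Lemma 5.2**: *Fix $L>0$. There exist an open disk $\mathcal D\subset\mathbb R^2$ centered at $0$, a number $r_*\in(0,1)$, and a smooth family $\{q_p\}_{p\in\mathcal D}$ of solutions of (5.3) on $(0,r_*]$ such that:*

- *$q_p=\mathbf 1+O(r^{3/4})$ as $r\to0$, and $q_p$ is constant if and only if $p=0$.*
- *The derivative of $q_p$ at $p=0$ in any non-zero direction is a non-zero solution of (5.6) that tends to zero as $r\to0$.*
- *The points $p$ for which $q_p$ extends to $(0,1]$ with $W(q_p(1))\le L$ lie in a compact subset of $\mathcal D$.*

***Proof of Lemma 5.2***: Step 1 constructs the family, and Step 2 chooses $r_*$.

<u>Step 1</u>: Use $t=\ln r$ as the time variable and adjoin the equation $dr/dt=r$. Then (5.3) is a smooth autonomous system near the equilibrium $(\mathbf 1,0)\in\mathbb C^2\times\mathbb R$. Its linearization is the identity on $\mathbb R$. On $\mathbb C^2$ it is

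$$z\mapsto\bar\lambda\begin{pmatrix}1&-2\\-1&0\end{pmatrix}\bar z.$$

The displayed matrix has eigenvalues $2$ and $-1$, so this real linear map has eigenvalues $\pm1$ and $\pm2$. Write $\mathbb C^2=P_+\oplus P_-$ for the splitting into real planes according to the sign of the eigenvalue.

By the unstable manifold theorem, the local unstable manifold is the graph of a smooth map $\gamma:\mathcal D\times(-\rho,\rho)\to P_-$, where $\mathcal D$ is a disk in $P_+$ and $\rho\in(0,1)$. Its orbits approach the equilibrium at rate $O(e^{3t/4})$ as $t\to-\infty$, and the backward flow contracts its tangent vectors to zero. The $r$-axis lies in it, so $\gamma(0,r)=0$.

For any $r_*\in(0,\rho)$, let $q_p$ be the solution with $q_p(r_*)=\mathbf 1+p+\gamma(p,r_*)$. The first two bullets then hold.

<u>Step 2</u>: Choose $s\in(0,1)$ so that the ball of radius $s$ in $\mathbb C^2$ projects along $P_-$ into $\frac12\mathcal D$. It is enough to find $r_*$ such that every regular solution with $W(q(1))\le L$ has $|q(r_*)-\mathbf 1|<s$.

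Let $N=|\alpha-w^2|^2+|w(1-\alpha)|^2$. This is a proper function on $\mathbb C^2$, and its only zeros are $(0,0)$ and $(1,\pm1)$. Where $r\le1$, (5.3) and (5.5) give

$$\frac{dW}{dt}\ge\tfrac12N\ge\tfrac14\sqrt N\,\Big|\frac{dq}{dt}\Big| .\tag{5.7}$$

The function $N$ has a positive lower bound on the shell $\frac12s\le|q-\mathbf 1|\le s$. By (5.7), there is a number $W_*>0$, independent of the solution, such that $W\ge W_*$ once a regular solution has crossed this shell.

The values of $W$ at the zeros of $N$ are $0$ and $-\lambda/2$, and the latter is not real. So $N$ has a positive lower bound $N_*$ on the closed set where $W\in[W_*,\infty)$. If $|q(r_*)-\mathbf 1|\ge s$, then (5.7) gives $W(q(1))\ge\frac12N_*|\ln r_*|$. Choose $r_*$ so that this number exceeds $L$. □

### c) Global solutions

**Proposition 5.3**: *For each $L>0$ there is a non-constant regular solution of (5.3) on $(0,\infty)$ such that:*

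- *$q=\mathbf 1+O(r^{3/4})$ as $r\to0$.*
- *$\alpha$ has a limit $\alpha_\infty$ as $r\to\infty$, and $\alpha_\infty^2=1+2L\bar\lambda$.*
- *As $r\to\infty$, $w$ and $w'$ decay exponentially and $\alpha'=O(r^{-2})$.*

***Proof of Proposition 5.3***: Take the family from Lemma 5.2, and use a subscript $p$ for quantities computed along $q_p$. There are four steps.

<u>Step 1</u>: For $R\ge1$, let $\mathcal U_R$ be the set of $p\in\mathcal D$ such that $q_p$ extends to $(0,R]$ with $W_p(R)<L$. This set is open, contains $0$, and has compact closure in $\mathcal D$. It shrinks as $R$ increases.

The bound $W\le L$ and (5.5) bound $q_p$ on $[r_*,R]$ uniformly for $p\in\mathcal U_R$. So $q_p$ extends to $(0,R]$ for all $p\in\overline{\mathcal U}_R$, and it depends continuously on $p$. It follows that $W_p(R)=L$ for $p\in\partial\mathcal U_R$. Also, if $p\in\overline{\mathcal U}_R$ and $1\le r_1\le r_2\le R$, then (5.5) gives

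$$|\alpha_p(r_2)-\alpha_p(r_1)|^2\le L/r_1\quad\text{and}\quad\int_1^R|w_p'|^2dr\le L .\tag{5.8}$$

<u>Step 2</u>: Consider the map $p\mapsto\zeta_p(R)$ from $\overline{\mathcal U}_R$ to $\mathbb C$. By the first bullet of Lemma 5.1, it vanishes only at $p=0$. Its differential there sends a direction to the corresponding $\lambda\hat\alpha(R)$, so it is invertible by the second bullet. The Brouwer degree of the map over $0$ is therefore $\pm1$.

The degree over a large positive real number is zero. Hence the image of $\partial\mathcal U_R$ meets the positive real axis. That is, there is a point $p_R\in\partial\mathcal U_R$ with

$$W_{p_R}(R)=L\quad\text{and}\quad\zeta_{p_R}(R)\in(0,\infty).\tag{5.9}$$

<u>Step 3</u>: Take a sequence $R\to\infty$ along which $p_R$ converges to some $p\in\mathcal D$. This point lies in every $\overline{\mathcal U}_R$. So $q=q_p$ is defined on $(0,\infty)$, and it obeys $W\le L$ and (5.8). In particular $\alpha$ and $W$ have limits $\alpha_\infty$ and $W_\infty$ at infinity. By (5.4), so does $\zeta$.

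For $r\ge1$, (5.8) gives $|w|^2\le c_0r$, and (5.3) gives $|\zeta|\le|w||w'|$. Thus $\int_1^\infty|\zeta|^2\,dr/r$ is finite, and the limit of $\zeta$ must be zero. Therefore

$$W_\infty=\tfrac12\lambda(\alpha_\infty^2-1).\tag{5.10}$$

The first bound in (5.8) gives, for each fixed $r\in[1,R]$,

$$|\alpha_{p_R}(R)-\alpha_\infty|\le|\alpha_{p_R}(r)-\alpha(r)|+2\sqrt{L/r}.$$

So $\alpha_{p_R}(R)\to\alpha_\infty$ along the sequence. The sign of $\zeta$ in (5.9) now gives

$$L\le\operatorname{Re}\big(\tfrac12\lambda(\alpha_{p_R}(R)^2-1)\big)\longrightarrow W_\infty\le L .$$

Hence $W_\infty=L$. This shows that $q$ is not constant, and with (5.10) it proves the second bullet. The first bullet is part of Lemma 5.2.

<u>Step 4</u>: Let $\beta=\lambda(\alpha-1)$. Its limit $\beta_\infty$ is non-zero by Step 3. The second equation in (5.3) reads $w'=-V\overline{\beta w}$. Since $w'$ is square integrable on $[1,\infty)$, so is $w$, and thus $w\to0$. The first equation in (5.3) then gives $\alpha'=O(r^{-2})$. Differentiating once more gives

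$$w''=V^2|\beta|^2w-(V\bar\beta)'\,\bar w .$$

Since $(V\bar\beta)'\to0$, it follows that $(|w|^2)''\ge|\beta_\infty|^2|w|^2$ for large $r$. By the maximum principle, $|w|^2\le c_0e^{-|\beta_\infty|r}$. The equation for $w'$ shows that it decays exponentially also. □

### d) Proof of Theorem 1.3

Given $m>0$, choose $L$ so that the square roots of $1+2L\bar\lambda$ have imaginary part $\pm m$. This is possible because the absolute value of that imaginary part is continuous in $L$, tends to $0$ as $L\to0$, and tends to $\infty$ as $L\to\infty$. Define $(A,a)$ by (5.2), using the solution from Proposition 5.3. The three parts below verify the assertions of the theorem.

*Part 1*: This part extends the solution over the origin. The constant solution $\mathbf 1$ corresponds to the flat connection $u^{-1}du$. After the gauge transformation that trivializes this flat connection, $A+ia$ becomes

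$$u\big((w-1)(\sigma_1\tau_1+\sigma_2\tau_2)+(\alpha-1)\sigma_3\tau_3\big)u^{-1}.$$

Now $|q-\mathbf 1|=O(|x|^{3/2})$, and so $|dq|=O(|x|^{1/2})$ by (5.3). The displayed 1-form is thus $O(|x|^{1/2})$, with first derivatives that are $O(|x|^{-1/2})$. It defines a solution of (1.1) of Sobolev class $W^{1,3}$ on a ball about the origin.

By Uhlenbeck's theorem [U], a $W^{2,3}$ gauge transformation on a smaller ball arranges that $d{*A}=0$. In this gauge, set

$$A_1=\cos\theta\,A-\sin\theta\,a,\qquad A_2=\sin\theta\,A+\cos\theta\,a.$$

Then (1.1) expresses $((dA_1)^-,\,d{*A_1})$ and $((dA_2)^+,\,d{*A_2})$ as quadratic functions of $(A_1,A_2)$. This system is elliptic, so bootstrapping shows that $A$ and $a$ are smooth.

The gauge transformation is smooth away from the origin, because it relates two smooth connections there. Using it as a transition function extends the bundle and the solution smoothly over all of Taub-NUT.

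*Part 2*: This part verifies the behavior at infinity. Up to terms that decay exponentially with their first derivatives,

$$A=(\operatorname{Re}\alpha)\,\sigma_3\tau_3\quad\text{and}\quad a=(\operatorname{Im}\alpha)\,\sigma_3\tau_3 .$$

So $a\wedge a$ decays exponentially, and $|a|\to|\operatorname{Im}\alpha_\infty|=m$.

The 1-form $V^{-1}\sigma_3$ is dual to a Killing field. Its covariant derivative is therefore half its exterior derivative, which is $O(r^{-2})$. Hence $|\nabla\sigma_3|=O(r^{-2})$. Since $\alpha'=O(r^{-2})$ also, both $F_A$ and $\nabla_Aa$ are $O(r^{-2})$. The volume element is $r(1+r)\,dr\,\sigma_1\sigma_2\sigma_3$, so the energy is finite.

*Part 3*: The coefficient of $\sigma_1\wedge\sigma_2$ in $a\wedge a$ is $(\operatorname{Im}w)^2\tau_3$. Suppose that this vanishes identically. Then $w$ is real, and it is nowhere zero by Lemma 5.1. The equation $w'=-V\overline{\beta w}$ forces $\beta=\lambda(\alpha-1)$ to be real.

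The first equation in (5.3) says that $r(1+r)\beta'=\bar\alpha-\bar w^2$, so $\alpha$ is real as well. Since $\lambda$ is not real, $\alpha$ and $\lambda(\alpha-1)$ can both be real only if $\alpha=1$. This contradicts Lemma 5.1. Thus $a\wedge a$ is not identically zero. □
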